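# Lifting digraphs at random, and cutting them into cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study decompositions of a random $n$-lift of a fixed digraph into cycle factors. The base is any connected digraph whose in-degrees and out-degrees all equal $d\ge3$.

We first show that, unless it has a loop, the lift decomposes into $d$ directed Hamilton cycles with high probability, and we find the limit law of the number of such decompositions. Consequently, random lifts of every connected regular graph of even degree at least six have Hamilton decompositions.

We then solve the Oberwolfach problem in these digraphs for cycles of length at least $C\ln n$. With high probability, one and the same lift decomposes into every list of $d$ cycle factors whose cycle lengths exceed this bound and are multiples of the period of the base. The order $\ln n$ is optimal. We also obtain an asymptotic formula for the number of decompositions that is uniform over all lists.

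## 1 Introduction

This paper asks which decompositions into cycles are present in a random digraph of bounded degree. Our hosts are random lifts: each vertex of a fixed base is replaced by $n$ copies, and each arc by a random perfect matching.

One motivation is Linial's question, discussed in [17], of whether almost every lift of a connected regular graph of degree at least three is Hamiltonian. Uniform random regular graphs of even degree have the much stronger property of splitting into Hamilton cycles. We ask whether this property holds for lifts of an arbitrary base, which need not be Hamiltonian itself.

Another motivation is the generalised Oberwolfach problem, which asks for a decomposition of a regular host into prescribed cycle factors. Its known solutions concern dense hosts, where a small part of the graph can be set aside to correct errors. At degree three there is no such reserve. Moment methods are available instead, but they normally treat one target at a time, and the number of lists of cycle factors is superpolynomial.

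We prove two results for every connected $d$-regular base digraph with $d\ge3$. The first gives the existence and the limit law of Hamilton decompositions. The second shows that the number of decompositions of any other type with long cycles is asymptotically an explicit multiple of the Hamiltonian count, simultaneously for all types.

Section 2 reviews earlier work, Section 3 states the results, and Section 4 collects the tools. Sections 5 and 6 derive the two theorems from a sequence of lemmas, which are proved in the Appendix.

## 2 Related work

Random lifts were introduced by Amit and Linial [1]. Hamiltonicity was proved for lifts of large complete and complete bipartite graphs in [3], and of large complete digraphs in [5]. Łuczak, Witkowski and Witkowski [17] proved it for bases of minimum degree at least five containing two edge-disjoint Hamilton cycles with non-bipartite union. These results provide one Hamilton cycle. Second moments for matchings in lifts were computed by Laplace's method in [10].

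Kim and Wormald [15] proved that uniform random regular graphs of even degree at least four have Hamilton decompositions. Cooper, Frieze and Molloy [7] proved that random $d$-regular digraphs are Hamiltonian for $d\ge3$. Cooper and Frieze [6] find $k$ disjoint Hamilton cycles in random digraphs with minimum degree $k+1$ and sufficiently many arcs. Kahn, Lubetzky and Wormald [13] located the logarithmic threshold for a single factor of equal cycles in a random cubic graph.

For dense hosts, Hamilton decompositions of robust expanders are due to Kühn and Osthus [16]. The Oberwolfach problem for large orders was solved by Glock, Joos, Kim, Kühn and Osthus [8]. Keevash and Staden [14] treated arbitrary lists, including the directed case.

We use the small subgraph conditioning method of Robinson and Wormald [20], in Janson's form [12], and the permanent inequality of Carlen, Lieb and Loss [4]. Bounding a convolution through the dimensions of representations is the idea behind Gowers's quasirandom groups [9]. The involution in Appendix C is a form of classical tail swapping; see [2].

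## 3 Model and main results

Fix a connected digraph $B=(V,E)$ with $r$ vertices, in which every in-degree and out-degree equals $d\ge3$. Loops and parallel arcs are allowed. Such a digraph is strongly connected. Let $A$ be its adjacency matrix and $q$ its period. There is a *phase* map $V\to\mathbb Z_q$ that increases by one along every arc. The phase classes have equal size, so $q$ divides $r$.

The random lift $G$ has vertex set $V\times[n]$, of size $N=rn$. For each base arc from $i$ to $j$, we independently choose a uniform bijection from the *fibre* $\{i\}\times[n]$ to the fibre $\{j\}\times[n]$, and include its $n$ arcs. Vertices inherit their phases from $B$. Implied constants depend only on $B$ unless stated otherwise.

We consider two questions.

**Q1 (Hamilton decomposition):** Can the arcs of $G$ be partitioned into $d$ directed Hamilton cycles?

**Q2 (Universality):** Can they be partitioned according to every prescribed list of cycle factors with long cycles?

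**Definition.** A *cycle factor* $F$ is a vertex-disjoint union of directed cycles with $N$ vertices in total. Let $\operatorname{cyc}(F)$ be its number of cycles. It is *$C$-admissible* if every cycle length is a multiple of $q$ and is at least $C\ln N$. For a list $\mathbf F=(F_1,\dots,F_d)$, let $Y_{\mathbf F}$ count the ordered partitions of the arcs of $G$ into copies of $F_1,\dots,F_d$. We write $Y_H$ when every $F_a$ is a Hamilton cycle.

Let $K_+$ and $K_-$ be the $E\times E$ matrices indicating that two distinct base arcs have the same tail, respectively the same head. For $k\ge1$ put
$$
\lambda_k=\frac{\operatorname{tr}A^k}{k},\qquad \delta_k=-d^{1-k},\qquad
\lambda'_k=\frac{\operatorname{tr}\big((K_+K_-)^k\big)}{2k},\qquad \delta'_k=(d-1)^{1-2k}.
$$

**Theorem 1 (Hamilton decompositions).** With high probability, $G$ has a loop or a Hamilton decomposition. Moreover,
$$
\frac{Y_H}{\mathbb EY_H}\ \xrightarrow{\ \mathrm{law}\ }\ \prod_{k\ge1}(1+\delta_k)^{Z_k}e^{-\lambda_k\delta_k}\,(1+\delta'_k)^{Z'_k}e^{-\lambda'_k\delta'_k},
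$$
where $Z_k,Z'_k$ are independent Poisson variables with means $\lambda_k,\lambda'_k$.

If $B$ has no loop, then neither has $G$. In general, the probability that $G$ is loopless tends to $e^{-\lambda_1}$.

**Theorem 2 (All lists).** There is $C=C(B)$ such that, with high probability, either $G$ has a loop or every list $\mathbf F$ of $C$-admissible cycle factors satisfies
$$
Y_{\mathbf F}=(1+o(1))\,Y_H\prod_{a=1}^d\frac{N\,q^{\operatorname{cyc}(F_a)-1}}{|\operatorname{Aut}F_a|}>0 .
$$
The error term is uniform in $\mathbf F$.

**Corollary 3.**

1. A random lift of any connected regular graph of even degree at least six has a Hamilton decomposition with high probability.
2. For fixed $d\ge3$ and large $C$, a uniform simple $d$-regular digraph on $n$ vertices decomposes, with high probability, into every list of $d$ cycle factors of girth at least $C\ln n$.
3. Let $\mathbb P_{\mathbf F}$ be the law of the lift in a uniformly chosen pair consisting of a lift and a decomposition of type $\mathbf F$. The total variation distance between $\mathbb P_{\mathbf F}$ and $\mathbb P_{\mathbf F'}$ tends to zero, uniformly over $C$-admissible lists.

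**Remark.** The logarithmic order is necessary. For $k=O(\ln n)$, the expected number of vertices on directed cycles of length at most $k$ is $O(d^k)$. Thus, with high probability, no cycle factor of $G$ has all its lengths below $0.99\log_d n$. The assumption $d\ge3$ cannot be dropped either; see the end of Appendix B.3.

## 4 Preliminary results

We quote three results.

**Permanent inequality** ([4, Theorem 1.1]). Let $\pi$ be a uniform permutation of $[d]$, $d\ge3$, and let $A_1,\dots,A_d\ge0$ be nonzero functions on $[d]$. Then $\mathbb E\prod_eA_e(\pi(e))\le\prod_e\|A_e\|_2$, with norms taken in the uniform probability measure. Equality requires every $A_e$ to be constant.

**Small subgraph conditioning** ([12, Theorem 1]). Let $Y\ge0$. Suppose some integer-valued counts converge jointly to independent Poisson variables $Z_i$ with means $\lambda_i$. Suppose that, under the measure weighted by $Y/\mathbb EY$, they converge to independent Poisson variables with means $\lambda_i(1+\delta_i)$. If $\mathbb EY^2/(\mathbb EY)^2\to\exp(\sum_i\lambda_i\delta_i^2)<\infty$, then $Y/\mathbb EY$ converges in law, jointly with the counts, to $\prod_i(1+\delta_i)^{Z_i}e^{-\lambda_i\delta_i}$. Almost surely, this limit vanishes only if $Z_i>0$ for some $i$ with $\delta_i=-1$.

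**Contiguity** ([19]). For fixed $d\ge3$, a uniform $d$-regular bipartite graph is contiguous to the union of $d$ uniform perfect matchings conditioned to be disjoint.

A *colouring* of $G$ assigns colours in $[d]$ to its arcs so that each colour class is a permutation of the vertices. Let $X$ be the number of colourings. For $s\in\{1,2\}$, let $\mathbb P_s$ be the uniform law on lifts equipped with an ordered $s$-tuple of colourings. We call the permutations of the first colouring $\sigma_1,\dots,\sigma_d$, and those of the second $\tau_1,\dots,\tau_d$.

Each base vertex has two *sides*, out and in. Let $\partial x$ be the set of $d$ arcs at side $x$. A *state* at $x$ is an $s$-tuple of bijections $\partial x\to[d]$. The *labelling* of a coloured lift records the out-state and in-state of each of its vertices.

A *block* is a base arc together with a colour vector in $[d]^s$. The labelling determines the set $O_\beta$ of tails and the set $I_\beta$ of heads of each block $\beta$. Given the labelling, the blocks carry independent uniform bijections $O_\beta\to I_\beta$.

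For $s=2$, define $\Sigma$ as the product of $\operatorname{sgn}(\pi'\pi^{-1})$ over all $2N$ states $(\pi,\pi')$ of the labelling.

**Lemma 4.**

1. $\mathbb EX^2/(\mathbb EX)^2\to R:=\exp\big(\sum_k\lambda'_k\delta_k'^2\big)<\infty$.
2. Fix $\eta>0$ and $s\in\{1,2\}$. Except with $\mathbb P_s$-probability $e^{-\Omega_\eta(n)}$, every combination of an out-state and an in-state has frequency within $\eta$ of $(d!)^{-2s}$ in every fibre.
3. We have $\prod_a\operatorname{sgn}\sigma_a\operatorname{sgn}\tau_a=\Sigma$, and $\mathbb E_2\Sigma\to0$.

A sequence of labellings is *balanced* if these frequencies tend to $(d!)^{-2s}$. Put $\varepsilon=(d!)^{-4}/4$. For $s=2$, a labelling is *rich* if all the frequencies are at least $3\varepsilon$.

For real class functions $h_1,\dots,h_d$ on $\operatorname{Sym}(V\times[n])$, define
$$
L(\mathbf h)=\frac1{\mathbb EX}\sum_{\text{colourings of }G}\ \prod_{a=1}^dh_a(\sigma_a).
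$$
Then
$$
\mathbb E\,L(\mathbf h)L(\mathbf h')=\frac{\mathbb EX^2}{(\mathbb EX)^2}\ \mathbb E_2\prod_{a=1}^dh_a(\sigma_a)h'_a(\tau_a).\tag{1}
$$
Let $f_F$ be $|\operatorname{Aut}F|\,q^{1-\operatorname{cyc}(F)}$ times the indicator of the cycle type of $F$. Note that $f_F\le N^{\operatorname{cyc}(F)}$. Write $f_H$ for the Hamiltonian case, and $L_H=L(f_H,\dots,f_H)=N^dY_H/\mathbb EX$.

## 5 Proof strategy for Hamilton decompositions

### 5.1 Decoupling the cycle conditions

The right side of (1) imposes global conditions on $2d$ permutations that share arcs. We separate these conditions by resampling arcs at a suitable set of vertices.

Fix a base vertex, an out-state at it whose colour pairs are $(a,a)$, and an in-state whose colour pairs are $(a,a+1)$, where $a\in\mathbb Z_d$. Given a rich labelling, let $U$ be the set of vertices of that fibre with these two states. Its size $u$ is at least $3\varepsilon n$. For $S\subseteq U$, put
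$$
Q_Sh(\sigma)=\frac1{|S|!}\sum_{w\in\operatorname{Sym}(S)}h(\sigma w).
$$
Let $\sigma$ be any of the $2d$ permutations. Its arcs leaving $U$ lie in one block. Hence $\sigma w$ and $\sigma$ have the same conditional law for every $w\in\operatorname{Sym}(U)$. Define
$$
\|h\|_*=\max\ \mathbb E_2\big[\,|Q_Sh(\sigma)|^{2d}\ \big|\ \text{labelling}\big]^{1/2d},
$$
where the maximum is over rich labellings, the $2d$ permutations $\sigma$, and the sets $S\subseteq U$ with $|S|\ge\lfloor u/2\rfloor$.

Call a real class function *pure* if it is supported on permutations of one sign.

**Lemma 5.** Let $h_a,h'_a$, $a\in[d]$, be pure, and let $\varsigma$ be the product of their $2d$ signs. Conditionally on any rich labelling,
$$
\begin{aligned}
\mathbb E_2\prod_ah_a(\sigma_a)h'_a(\tau_a)={}&(1+\varsigma\Sigma)\,\mathbb E_2\prod_aQ_Uh_a(\sigma_a)\,Q_Uh'_a(\tau_a)\\
&+O\Big(n^{-2}\prod_a\|h_a\|_*\|h'_a\|_*+e^{-\Omega(n)}\prod_a\|h_a\|_\infty\|h'_a\|_\infty\Big).
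\end{aligned}
$$

The proof writes the left side as a $2d$-fold convolution on $\operatorname{Sym}(U)$. The main term comes from the trivial and sign representations.

Lemma 5, Hölder's inequality, Lemma 4 and (1) give, for pure $h_1,\dots,h_d$,
$$
\|L(\mathbf h)\|_2\le O(1)\prod_a\|h_a\|_*+e^{-\Omega(n)}\prod_a\|h_a\|_\infty.\tag{2}
$$

### 5.2 The second moment

The permutation $\sigma w$, with $w\in\operatorname{Sym}(S)$, can be a single cycle only if every cycle of $\sigma$ meets $S$. In that case, for uniform $w$, its first-return map on $S$ is uniform. Therefore
$$
Q_Sf_H(\sigma)=\frac N{|S|}\,\mathbf 1\{\text{every cycle of }\sigma\text{ meets }S\}.\tag{3}
$$
In particular, $\|f_H\|_*=O(1)$.

For a stochastic matrix $P$, let $\kappa(P)=\operatorname{tr}\operatorname{adj}(I-P)$. This is the product of $1-\mu$ over the eigenvalues $\mu$ of $P$, with one copy of the eigenvalue $1$ removed. Put $\kappa=\kappa(A/d)>0$.

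**Lemma 6.** Conditionally on a balanced sequence of labellings,
$$
\mathbb E_2\prod_aQ_Uf_H(\sigma_a)\,Q_Uf_H(\tau_a)\ \longrightarrow\ T:=\kappa^{2d}\exp\Big(\sum_k\lambda_k\delta_k^2\Big).
$$

By (3), this conditional expectation is bounded on rich labellings. Since $\mathbb E_2\Sigma\to0$, Lemmas 4–6 and (1) imply
$$
\mathbb EL_H^2\to RT.\tag{4}
$$

### 5.3 Short cycles

An *alternating* cycle of $G$ is a cycle whose arcs alternate in direction.

**Lemma 7.** We have $\mathbb EL_H\to\kappa^d$. The numbers of directed $k$-cycles and alternating $2k$-cycles converge jointly to independent Poisson variables with means $\lambda_k$ and $\lambda'_k$. After weighting by $Y_H/\mathbb EY_H$, the same holds with means $\lambda_k(1+\delta_k)$ and $\lambda'_k(1+\delta'_k)$.

**Proof of Theorem 1.** Lemma 7 and (4) verify the hypotheses of small subgraph conditioning. The only parameter equal to $-1$ is $\delta_1$, which corresponds to loops. We obtain the limit law, and also
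$$
\lim_{\eta\downarrow0}\ \limsup_{n\to\infty}\ \mathbb P(G\text{ is loopless and }L_H\le\eta)=0.\tag{5}
$$
This proves the theorem. ∎

## 6 Proof strategy for arbitrary cycle factors

### 6.1 Differences between cycle types

Put $g=C\ln N$. A set $J=\{c_1<\dots<c_j\}$ of multiples of $q$ is *spaced* if all gaps in $0<c_1<\dots<c_j<N$ are at least $g$. We call its elements *cuts*. Let $f_J=f_F$, where $F$ has these gaps as its cycle lengths. Every admissible factor arises in this way, and $f_\emptyset=f_H$. Subsets of spaced sets are spaced. Define
$$
\Delta_J=\sum_{I\subseteq J}(-1)^{|J\setminus I|}f_I,\qquad\text{so that}\qquad f_J=\sum_{I\subseteq J}\Delta_I .
$$

**Lemma 8.** If $C$ is large enough, then $\|\Delta_J\|_*\le N^{-6|J|}$ for all large $n$ and every nonempty spaced set $J$.

This decay is faster than the growth of the number of sets of a given size, which is what allows us to handle all lists together.

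### 6.2 Proof of Theorem 2

Adding one cut changes the sign of the cycle type. To obtain pure functions, we add cuts in pairs.

Split a spaced set $J$ into consecutive pairs $J_1,\dots,J_m$ and a remainder $J_0$ of size at most one. Möbius inversion gives
$$
f_J=\sum_{I\subseteq[m]}D_I,\qquad D_I=\sum_{I'\subseteq I}(-1)^{|I\setminus I'|}f_{J_0\cup\bigcup_{i\in I'}J_i}.
$$
Each $D_I$ is pure and is determined by $J_0$ and the pairs $J_i$, $i\in I$. It equals the sum of $\Delta_K$ over those $K\subseteq J_0\cup\bigcup_{i\in I}J_i$ that meet every $J_i$, $i\in I$. There are at most $2\cdot3^{|I|}$ such sets, each of size at least $|I|$.

Let $c_0$ be a multiple of $q$ nearest to $N/2$. The term $D_\emptyset$ is either $f_H$ or, for some $c$,
$$
f_{\{c\}}=f_{\{c_0\}}+(\Delta_{\{c\}}-\Delta_{\{c_0\}}).
$$
Set $\mathcal D_0=\{f_H,f_{\{c_0\}}\}$. For $1\le j\le N/g$, let $\mathcal D_j$ be the family of all functions $D_I$ with $|I|=j$, indexed by their remainder and their $j$ pairs. Add to $\mathcal D_1$ the pure functions $\Delta_{\{c\}}-\Delta_{\{c_0\}}$. For $j\ge1$, $h\in\mathcal D_j$ and large $N$, Lemma 8 and the bound $f_I\le N^{|I|+1}$ give
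$$
|\mathcal D_j|\le N^{4j},\qquad \|h\|_*\le N^{-5j},\qquad \|h\|_\infty\le N^{5j}.
$$

Every $f_J$ is one member of $\mathcal D_0$ plus a sum of members of the other families, with no index used twice. By multilinearity, every admissible list satisfies
$$
|L(f_{F_1},\dots,f_{F_d})-L_H|\le\sum_{\mathbf h\in\mathcal D_0^d}|L(\mathbf h)-L_H|+\sum_{\mathbf h\notin\mathcal D_0^d}|L(\mathbf h)|,\tag{6}
$$
where the last sum is over $d$-tuples from $\bigcup_j\mathcal D_j$. The right side does not depend on the list.

By (2), the last sum has $L^2$ norm at most
$$
O(1/N)+e^{-\Omega(n)}e^{10dN/C}.
$$
The constant in $\Omega(n)$ does not depend on $C$, so this tends to zero when $C$ is large.

For the first sum, Lemma 8 gives $\|f_{\{c_0\}}-f_H\|_*\to0$. By Hölder's inequality, we may replace $Q_Uf_{\{c_0\}}$ by $Q_Uf_H$ in the main term of Lemma 5. The argument for (4) then gives $\mathbb EL(\mathbf h)L(\mathbf h')\to RT$ for all $\mathbf h,\mathbf h'\in\mathcal D_0^d$, whatever the value of $\varsigma$. Hence $\|L(\mathbf h)-L_H\|_2\to0$ for these $2^d$ tuples.

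Thus the right side of (6) tends to zero in $L^2$. Together with (5) and the definition of $f_F$, this proves Theorem 2. ∎

### 6.3 Consequences

**Proof of Corollary 3.** For part 1, orient the base along an Euler circuit and apply Theorem 1.

For part 2, let $B$ be one vertex with $d$ loops, so that $G$ is a union of $d$ uniform permutations. By Lemma 7, the probability that $G$ has neither loops nor parallel arcs is bounded below. View digraphs as bipartite graphs between tails and heads, and apply Theorem 2 and the contiguity theorem.

For part 3, the likelihood ratio of $\mathbb P_{\mathbf F}$ with respect to the uniform lift is $Y_{\mathbf F}/\mathbb EY_{\mathbf F}$, as for planted subgraphs in [18]. By (6) and Lemma 7, this ratio is uniformly close in $L^1$ to $L_H/\kappa^d$. ∎

We have not determined the best value of $C$. Comparing the exponential growth rates of $\mathbb EX$ and $\prod_a|\operatorname{Aut}F_a|$ suggests the following.

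**Conjecture.** The existence statement of Theorem 2 holds for every $C>d/(2\ln d!-d\ln d)$.

## A Proof of preliminary results

### A.1 Proof of Lemma 4, part 1

A *profile* $M=(M_e)_{e\in E}$ records the sizes of the blocks. Thus $M_e$ is an array indexed by $[d]^s$ with total $n$. Let $p_s(M_{\partial x})$ be the probability that $n$ independent uniform states at $x$ produce the counts $(M_e)_{e\in\partial x}$. Let $m_s(M_e)$ be the probability that $n$ independent uniform elements of $[d]^s$ produce $M_e$.

A uniform bijection above $e$ respects a labelling with these counts with probability $d^{-sn}/m_s(M_e)$. Therefore
$$
\mathbb EX^s=\Big(\frac{(d!)^2}{d^d}\Big)^{sN}\sum_Mw_s(M),\qquad w_s(M)=\frac{\prod_xp_s(M_{\partial x})}{\prod_em_s(M_e)}.\tag{7}
$$

*A global bound.* Let $y_e$ be the difference between $M_e/n$ and the uniform distribution, and let $\mathcal H_e$ be their relative entropy. Stirling's formula gives
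$$
m_s(M_e)\ge\Omega\big(n^{-(d^s-1)/2}\big)\,e^{-n\mathcal H_e}.\tag{8}
$$
Put $A_e=(d^sM_e/n)^{1/2}$, so that $\|A_e\|_2=1$. For a uniform state $\omega$ at $x$, let $\Psi=\mathbb E\prod_{e\in\partial x}A_e(\omega(e))$. We claim that
$$
\Psi\le\exp\Big(-\Omega\Big(\sum_{e\in\partial x}|y_e|^2\Big)\Big).\tag{9}
$$
Applying the permanent inequality once for each colouring gives $\Psi\le1$, with equality only if every $A_e$ is constant.

Near that point, write $A_e=(1-\|z_e\|_2^2)^{1/2}+z_e$, where $z_e$ has mean zero. Let $\mathbf J$ be the $d\times d$ all-ones matrix and $\mathcal T=((\mathbf J-I)/(d-1))^{\otimes s}$. Then
$$
\Psi=1-\tfrac12\sum_e\|z_e\|_2^2+\tfrac12\sum_{e\ne e'}\langle z_e,\mathcal Tz_{e'}\rangle+O(\|z\|^3).
$$
On mean-zero functions, the eigenvalues of $\mathcal T$ belong to $\{-1/(d-1),\theta\}$, where $\theta=(d-1)^{-2}$. So the largest eigenvalue of $(\mathbf J-I)\otimes\mathcal T$ there is $1/(d-1)\le1/2$. This proves (9) near the uniform point, and compactness gives it elsewhere.

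Let $\Gamma_s$ be the lattice generated by differences of the count vectors of single states, and let $k_s$ be its rank. Tilting the law of a state by $\prod_eA_e(\omega(e))/\Psi$ gives
$$
p_s(M_{\partial x})=\Psi^n\exp\Big(-\frac n2\sum_{e\in\partial x}\mathcal H_e\Big)\,p_s^{\rm tilt}(M_{\partial x}).
$$
Near the uniform point, a tilted state is a mixture that uses the uniform law with probability $1/2$. The local limit theorem then gives $p_s^{\rm tilt}=O(n^{-k_s/2})$. Away from that point, (9) absorbs this polynomial factor. Each arc belongs to two sides, so (8) and (9) yield
$$
w_s(M)\le O(n^{-a_s})\,e^{-\Omega(n|y|^2)},\qquad a_s=rk_s-\tfrac12rd(d^s-1).\tag{10}
$$

*The lattices.* Let $\mathcal L$ be the space of real $d\times d$ matrices with zero row and column sums, and let $\Lambda$ be its lattice of integer points. It is generated by the matrices $(\mathbf e_a-\mathbf e_b)\otimes(\mathbf e_{a'}-\mathbf e_{b'})$. Hence $\Gamma_1=\Lambda$.

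Taking the two colour marginals maps $\Gamma_2$ onto $\Gamma_1^2$. Its kernel is $\Lambda^d$. Indeed, choose distinct arcs $e,e_1,e_2\in\partial x$. Take the double difference under exchanging the first colours of $e,e_1$ and exchanging the second colours of $e,e_2$. The result is supported on $e$, where it can be any generator of $\Lambda$. It follows that $a_2=2a_1+rd(d-1)^2/2$.

For $s=1$, the profiles are integer points of an affine space whose direction is fixed and rational. This space contains the uniform profile. It also contains an integer point, because $B$ has a colouring by König's theorem. The local limit theorem gives $w_1\asymp n^{-a_1}$ at all its integer points within $O(\sqrt n)$ of the uniform profile. By (10), the profiles with $|y|>K/\sqrt n$ therefore contribute to $\sum w_s/(\sum w_1)^s$ an amount that tends to zero as $K\to\infty$, uniformly in $n$.

*The central window.* Describe a profile for $s=2$ by its two marginal profiles $M',M''$ and by the orthogonal projections $\xi_e$ of $M_e$ onto $\mathcal L$. For a single uniform state, these three components are uncorrelated. The last has covariance $d^{-2}(I+\theta(\mathbf J-I))\otimes I_{\mathcal L}$. For a single uniform colour pair, the corresponding covariance is $d^{-2}I_{\mathcal L}$.

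Apply the local limit theorem in the window $|y|\le K/\sqrt n$. By the description of $\Gamma_2$, the ratio $p_2(M_{\partial x})/(p_1(M'_{\partial x})p_1(M''_{\partial x}))$ is asymptotic to $\operatorname{covol}(\Lambda)^d$ times the Gaussian density of $\xi_{\partial x}$. Similarly, $m_2(M_e)/(m_1(M'_e)m_1(M''_e))$ is asymptotic to $\operatorname{covol}(\Lambda)$ times the Gaussian density of $\xi_e$.

For fixed $M',M''$, the vector $\xi$ ranges over a translate of $\Lambda^E$. Thus the sum of $w_2(M)/(w_1(M')w_1(M''))$ is a Riemann sum for a Gaussian integral. Put $C_\pm=I+\theta K_\pm$. These matrices have eigenvalues in $(0,2)$. In each of the $(d-1)^2$ directions of $\mathcal L$, the integral equals
$$
\big[\det C_+\det(C_+^{-1}+C_-^{-1}-I)\det C_-\big]^{-1/2}=\det(I-\theta^2K_+K_-)^{-1/2}.
$$
Letting $n$ and then $K$ tend to infinity in (7) gives
$$
\frac{\mathbb EX^2}{(\mathbb EX)^2}\to\det(I-\theta^2K_+K_-)^{-(d-1)^2/2}.
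$$
Expanding the logarithm of the determinant in traces identifies this limit with $R$. ∎

### A.2 Proof of Lemma 4, parts 2 and 3

By (10), $\mathbb P_s(|y|>\zeta)$ is exponentially small for every fixed $\zeta>0$. On $\{|y|\le\zeta\}$, (7) and (8) show that the labelling has density at most $n^{O(1)}e^{O(\zeta^2)n}$ with respect to independent uniform states. For independent states, Hoeffding's inequality bounds the probability of a frequency deviation of $\eta$ by $O(e^{-2\eta^2n})$. Taking $\zeta$ small proves part 2.

For a lift vertex $v$, let $\alpha_v$ and $\beta_v$ be the permutations $\pi'\pi^{-1}$ of its out-state and in-state. Then
$$
\big(\tau_{\alpha_v(a)}(v),\,\alpha_v(a)\big)=\big(\sigma_a(v),\,\beta_{\sigma_a(v)}(a)\big).
$$
Both sides are permutations of the set of pairs $(v,a)$. Comparing their signs gives the identity in part 3.

To compute $\mathbb E_2\Sigma$, replace $p_2$ in (7) by its signed version $\tilde p_2$, in which every state is weighted by its sign. Clearly $|\tilde p_2|\le p_2$. Fourier inversion also gives $|\tilde p_2|\le\rho^n$, where
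$$
\rho=\max_t\Big|\mathbb E\big[\operatorname{sgn}(\pi'\pi^{-1})\,e^{i\langle t,\,\text{count vector of }(\pi,\pi')\rangle}\big]\Big|.
$$
If $\rho=1$, the integrand is constant for some $t$. Fix $\pi'$ and permute three values of $\pi$. The three even rearrangements and the three odd ones have the same total count vector, but opposite products of signs. This is a contradiction, so $\rho<1$.

Every fixed central window therefore contributes $o(1)$ to $\mathbb E_2\Sigma$, and (10) controls the rest. ∎

## B Detailed proofs for Hamilton decompositions

### B.1 Proof of Lemma 5

All expectations are conditional on the labelling. We use standard facts about representations of symmetric groups [11].

Let $x_a,y_a$, $a\in\mathbb Z_d$, be independent uniform elements of $\operatorname{Sym}(U)$. Precompose with $x_a$ the bijection of the block that leaves $U$ with colours $(a,a)$. Postcompose with $y_a$ the bijection of the block that enters $U$ with colours $(a,a+1)$. These $2d$ blocks are distinct, and the operation preserves the conditional law. It replaces $\sigma_a$ by $y_a\sigma_ax_a$ and $\tau_a$ by $y_{a-1}\tau_ax_a$.

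Set $\phi_a(w)=h_a(\sigma_aw)$ and $\phi'_a(w)=h'_a(\tau_aw)$. By conjugation invariance, we must average
$$
\prod_a\phi_a(w_a)\phi'_a(w'_a),\qquad w_a=x_ay_a,\quad w'_a=x_ay_{a-1}.
$$
The tuple $(w_a,w'_a)_a$ is uniform subject to the single relation $(w_1')^{-1}w_1\cdots(w_d')^{-1}w_d=\mathrm{id}$. Indeed, each solution and each choice of $y_d$ determine all the $x_a,y_a$.

For a partition $\nu$ of $u$, let $\rho_\nu$ be the corresponding unitary representation, of dimension $D_\nu$. Put $\hat\phi(\nu)=\mathbb E_w\phi(w)\rho_\nu(w)$. Expanding the relation in characters shows that the average equals
$$
\sum_{\nu\vdash u}D_\nu\operatorname{tr}\prod_{a=1}^d\hat\phi'_a(\nu)^*\hat\phi_a(\nu).\tag{11}
$$
The trivial representation contributes $\prod_aQ_Uh_a(\sigma_a)Q_Uh'_a(\tau_a)$. By purity and Lemma 4(3), the sign representation contributes $\varsigma\Sigma$ times this product.

For each of the $2d$ functions $\phi$, let $W_\phi(\nu)=D_\nu\|\hat\phi(\nu)\|_{\rm HS}^2$. This is the squared $L^2$ norm of its $\nu$-isotypic component. The $\nu$-term of (11) has modulus at most
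$$
D_\nu^{1-d}\prod_\phi W_\phi(\nu)^{1/2}.\tag{12}
$$
Purity gives $\phi\cdot\operatorname{sgn}=\pm\phi$, so (12) is unchanged when $\nu$ is transposed. At the cost of a factor two, assume that the first row of $\nu$ is at least as long as its first column. Write $\nu=(u-\ell,\bar\nu)$ with $\ell\ge1$, and fix a sufficiently small $\zeta=\zeta(d)\le1/16$.

*The case $\ell\le\zeta u$.* Let $S$ be a uniform subset of $U$ of size $k=\lfloor u/2\rfloor$. Averaging on the right over $\operatorname{Sym}(S)$ is an orthogonal projection. Its mean over $S$ is central. It acts on the $\nu$-isotypic component by the dimension of the $\operatorname{Sym}(S)$-fixed space of $\rho_\nu$, divided by $D_\nu$.

By the branching rule, that dimension counts standard tableaux with $1,\dots,k$ in the first row. It equals $\binom{u-k}{\ell}D_{\bar\nu}$. Also $D_\nu\le\binom u\ell D_{\bar\nu}$. Hence the scalar is at least $4^{-\ell}$, and $D_\nu\ge(u/2\ell)^\ell$.

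For $\phi(w)=h(\sigma w)$, it follows that
$$
W_\phi(\nu)\le4^\ell\,\mathbb E_S\mathbb E_w|Q_Sh(\sigma w)|^2.
$$
Since $\sigma w$ has the law of $\sigma$, Jensen's inequality gives $\mathbb EW_\phi(\nu)^d\le4^{\ell d}\|h\|_*^{2d}$. Apply Hölder's inequality to (12). There are at most $2^\ell$ choices of $\bar\nu$, and $d-1\ge2$. The expected contribution of this case is thus at most $\prod_a\|h_a\|_*\|h'_a\|_*$ times
$$
\sum_{1\le\ell\le\zeta u}\big(2\cdot4^d(2\ell/u)^2\big)^\ell=O(u^{-2}).
$$

*The case $\ell>\zeta u$.* Here $D_\nu\ge e^{\Omega(u)}$. Indeed, if $\nu_1\le u/8$, all hook lengths are at most $u/4$, so $D_\nu\ge(4/e)^u$. Otherwise $\nu$ contains a diagram consisting of its first row and $j=\lfloor\zeta u\rfloor\le\nu_1/2$ further cells. Counting tableaux of that diagram with $1,\dots,j$ in the first row gives $D_\nu\ge\binom{\nu_1}j\ge2^j$.

There are $e^{O(\sqrt u)}$ partitions, and $W_\phi(\nu)\le\|h\|_\infty^2$. So this case gives the second error term of the lemma. ∎

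### B.2 Proof of Lemma 6

By (3), the expectation is $(N/u)^{2d}$ times the probability that no directed cycle avoiding $U$ is monochromatic in either colouring. Put $\upsilon=\lim u/N>0$.

For one of the $2d$ permutations, define the transfer matrix on its blocks by
$$
P_{\beta\gamma}=|I_\beta\cap O_\gamma|/|I_\beta|.\tag{13}
$$
It is stochastic, with stationary distribution $|I_\beta|/N$. There are $d$ of these blocks above each base arc. In the limit, $P_{\beta\gamma}$ equals $d^{-2}$ if the two base arcs are consecutive, and zero otherwise. This limit is irreducible and has the same nonzero eigenvalues as $A/d$. Hence $\kappa(P)\to\kappa$.

Let $U\subseteq I_{\beta_0}\cap O_{\gamma_0}$, and obtain $P^\circ$ by subtracting $u/|I_{\beta_0}|$ from $P_{\beta_0\gamma_0}$. Its limit is nonnegative and has spectral radius less than one. Every row of $\operatorname{adj}(I-P)$ is $\kappa(P)$ times the stationary distribution. Thus
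$$
\det(I-P^\circ)=\kappa(P)\,u/N\to\kappa\upsilon .
$$

For fixed $k$, the expected number of $k$-cycles of this permutation avoiding $U$ is $\operatorname{tr}((P^\circ)^k)/k+o(1)$. For all $k\le\ln^2n$, it is at most $2\operatorname{tr}((P^\circ)^k)/k$, which decays geometrically. A longer cycle contains a path with $\lfloor\ln^2n\rfloor$ vertices avoiding $U$. The expected number of such paths is at most $Ne^{-\Omega(\ln^2n)}=o(1)$. So we may truncate at a large fixed length, and the limiting means sum to $-\ln(\kappa\upsilon)$.

A cycle is counted for two permutations exactly when all its arcs have the same colour pair $(a,b)$. Such a cycle automatically avoids $U$. For each of the $d^2$ pairs, the limiting mean number of these cycles of length $k$ is $\operatorname{tr}(A^k)/(kd^{2k})$. Their total mean is $\sum_k\lambda_k\delta_k^2$.

The number of distinct offending cycles of bounded length is asymptotically Poisson, by factorial moments. Vertex-disjoint tuples give the product of the means. Any other tuple of distinct cycles spans more arcs than vertices, and these tuples contribute $O(1/n)$. The probability of having no offending cycle therefore tends to
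$$
(\kappa\upsilon)^{2d}\exp\Big(\sum_k\lambda_k\delta_k^2\Big).
$$
Multiplying by $\upsilon^{-2d}$ proves the lemma. ∎

### B.3 Proof of Lemma 7

Let $\sigma$ be a uniform permutation of $N$ points subject to $\sigma(O_\beta)=I_\beta$, with transfer matrix (13) on the nonempty blocks. Regard each point of $I_\beta\cap O_\gamma$ as an arc from $\beta$ to $\gamma$. The choices of $\sigma$ with a single cycle are the Euler circuits of this digraph.

By the BEST theorem, their number is $t\prod_\beta(|I_\beta|-1)!$, where $t$ is the number of spanning arborescences with any given root. The matrix-tree theorem gives $t=\operatorname{adj}(I-P)_{\beta\beta}\prod_{\gamma\ne\beta}|I_\gamma|$ for every $\beta$. Dividing by $\prod_\beta|I_\beta|!$ and averaging over $\beta$ with weights $|I_\beta|/N$ gives
$$
\mathbb P(\sigma\text{ is a single cycle})=\kappa(P)/N.\tag{14}
$$

Under $\mathbb P_1$, the permutations $\sigma_a$ are independent given the labelling. The quantity $\kappa(P)$ is bounded, and tends to $\kappa$ for balanced labellings. Thus $\mathbb EL_H\to\kappa^d$.

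In the uniform lift, each closed directed walk of $B$ of fixed length has $1+o(1)$ lifts that are rooted cycles, in expectation. The same holds for each closed alternating walk whose cyclically consecutive arcs are distinct. Dividing by the number of rootings gives the means $\lambda_k$ and $\lambda'_k$.

Weighting by $Y_H$ amounts to conditioning $\mathbb P_1$ on every $\sigma_a$ being a single cycle. This event has probability of order $N^{-d}$. By Lemma 4(2), we may still assume that the labelling is balanced.

Prescribe a bounded number $j$ of arcs of $\sigma_a$, compatible with the labelling and forming disjoint paths. Contracting them changes the numbers $|I_\beta\cap O_\gamma|$ by $O(1)$. By (14), their conditional probability is $(1+o(1))(d/n)^j$. A prescription containing a short cycle has conditional probability zero.

Consider a closed directed base walk of length $k$ and a colour sequence along it. There are $(1+o(1))n/d^2$ choices for each vertex. Each of the $d^k-d$ nonconstant sequences thus contributes $d^{-k}+o(1)$, for a total of $1+\delta_k+o(1)$.

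For an alternating walk of length $2k$, consecutive colours must differ. There are then $(1+o(1))n/(d(d-1))$ choices for each vertex. Each of the $(d-1)^{2k}+d-1$ allowed sequences contributes $(d-1)^{-2k}+o(1)$, for a total of $1+\delta'_k+o(1)$.

Under both measures, joint Poisson convergence follows from factorial moments as in B.2. ∎

Formula (14) also shows that Theorem 1 can fail for $d=2$. Let $B$ be one vertex with two loops. Then $X=2^k$, where $k$ is the number of cycles of a uniform permutation, so $\mathbb EX=n+1$. Since $\kappa(P)\le2$, we get $\mathbb EY_H\le4(n+1)/n^2\to0$.

## C Proofs for arbitrary cycle factors

We prove Lemma 8. Fix a rich labelling, one of the $2d$ permutations $\sigma$, and $S\subseteq U$ with $|S|\ge\lfloor u/2\rfloor\ge\varepsilon n$. Put
$$
j=|J|\le N/g,\qquad t=\lfloor\varepsilon g/(4r)\rfloor .
$$
Call two directed paths $(x_1,\dots,x_t)$ and $(y_1,\dots,y_t)$ a *bad pair* if $x_1,y_1$ have the same phase and there is no $i$ with both $x_i,y_i\in S$. Let $\mathcal B_j$ be the set of permutations containing $j$ bad pairs whose $2j$ paths are vertex-disjoint.

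### C.1 Cancellation

We first show that
$$
|Q_S\Delta_J(\sigma)|\le2^jN^{j+1}\,Q_S\mathbf 1_{\mathcal B_j}(\sigma).\tag{15}
$$

For $c\in J$, mark the positions $a_c=-\lfloor c/2\rfloor$ and $b_c=\lceil c/2\rceil$ of $\mathbb Z_N$. For $I\subseteq J$, let $\gamma_I$ be the permutation $i\mapsto i+1$, modified by
$$
a_c\mapsto b_c+1,\qquad b_c\mapsto a_c+1\qquad(c\in I).
$$
The intervals $(a_c,b_c]$ are nested and have lengths $c$. So the cycle lengths of $\gamma_I$ are the gaps determined by $I$. Marked positions are at least $g/2-1>t$ apart. Hence the $2j$ windows consisting of the $t$ positions after a marked position are disjoint, contain no marked position, and are paths of every $\gamma_I$.

A *listing* is a bijection $v:\mathbb Z_N\to V\times[n]$ such that $v(i)$ has phase $i\bmod q$. Since $S$ lies in one fibre, every $\rho\in\sigma\operatorname{Sym}(S)$ advances the phase by one. For such $\rho$,
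$$
f_I(\rho)=q\cdot\#\{\text{listings }v:\ v\gamma_Iv^{-1}=\rho\},
$$
because exactly a fraction $1/q$ of the rotations of each cycle respect the phases. Consequently,
$$
Q_S\Delta_J(\sigma)=\frac q{|S|!}\sum_{(I,v):\ v\gamma_Iv^{-1}\in\sigma\operatorname{Sym}(S)}(-1)^{|J\setminus I|}.\tag{16}
$$

Call $c\in J$ *good* for $v$ if $v(a_c+i)$ and $v(b_c+i)$ both lie in $S$ for some $i\in[t]$. If a good cut exists, take the least one, and the least such $i$. Exchange $v(a_c+k)$ with $v(b_c+k)$ for $1\le k\le i$, and toggle the membership of $c$ in $I$.

The result is a listing, since $b_c-a_c=c$ is a multiple of $q$. The chosen $c$ and $i$ are unchanged, so this operation is an involution. Its only effect on $v\gamma_Iv^{-1}$ is to exchange the images of the two vertices $v(a_c+i),v(b_c+i)\in S$. It therefore preserves the coset in (16) and reverses the sign.

Only the terms with no good cut remain. For these, $v\gamma_Iv^{-1}\in\mathcal B_j$. There are $2^j$ choices of $I$, and $f_I\le N^{j+1}$. This proves (15).

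### C.2 The probability of bad pairs

Choose the $2j$ initial vertices, with equal phases in each pair. There are at most $N^{2j}$ choices. Reveal the paths of $\sigma$ from them, one pair at a time. Stop if a vertex repeats or another initial vertex is reached, or if the two paths of a pair are in $S$ at the same time.

At most $2jt\le\varepsilon n/2$ images are revealed. Suppose the current vertex lies in $O_\beta$. Given the past, its image belongs to any specified subset of $I_\beta$ of size at least $\varepsilon n$ with probability at least $\varepsilon/2$. By richness, this applies to $I_\beta\cap O_\gamma$ for every block $\gamma$ of $\sigma$ leaving the next fibre. It also applies to $S$ when $\beta$ is the block of $\sigma$ entering $U$.

We can therefore steer a path along any continuation in $B$, at a cost of $\varepsilon/2$ per step. Since $B$ is strongly connected with period $q$, any two base vertices of equal phase have walks of a common bounded length to the tail of the base arc of the block entering $U$. Thus there is $k=k(B)$ such that, in each round of $k$ steps on both paths, the exploration stops with conditional probability at least $(\varepsilon/2)^{2k}$. It follows that
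$$
\mathbb P_2(\sigma\in\mathcal B_j\mid\text{labelling})\le\Big(N^2\big(1-(\varepsilon/2)^{2k}\big)^{\lfloor(t-1)/k\rfloor}\Big)^j.\tag{17}
$$

The conditional law of $\sigma$ is invariant under right multiplication by $\operatorname{Sym}(S)$. Jensen's inequality, (15) and (17) now give
$$
\|\Delta_J\|_*\le2^jN^{j+1}\big(N^{2-\Omega(C)}\big)^{j/2d}.
$$
For sufficiently large $C$, this is at most $N^{-6j}$ for every $j\ge1$. This proves Lemma 8. ∎
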